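\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathrsfs,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{questions}[thm]{Questions}
\newtheorem*{mainquestion}{Question}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\nset}{\omega_+}
\newcommand{\SEQ}{\mathbb{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\lVert#1\rVert}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\clos}[1]{\overline{#1}}
\newcommand{\hm}{\mathscr H}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\WW}{\mathcal W}
\newcommand{\leb}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
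\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title[Dominated sets and Frostman measures]
{Dominated sets, Frostman measures and the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of reals is microscopic if for every $\eps>0$ it can be covered by intervals
of lengths $\eps,\eps^2,\eps^3,\dots$; other sequences of lengths give dominated sets.
We prove a Frostman lemma for these sets: every non-microscopic analytic set carries
a probability measure whose concentration function $Q$ satisfies
$\sum_{n\leq N}Q(2^{-n})=O(\log^*N)$. Bounded sums would conversely imply that the set
is not microscopic, but the iterated logarithm $\log^*$ cannot be improved.
From this we determine exactly how much the Hausdorff measures of an analytic set
say about the sequences that dominate it. In particular, there are two compact sets
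of reals, one microscopic and the other not, that have the same Hausdorff measure
for every gauge.
\end{abstract}

\maketitle

\section{Introduction}

Following Appell~\cite{App}, a set $E\subs\Rset$ is called \emph{microscopic} if,
given any $\eps>0$, it lies in a union of sets $E_1,E_2,\dots$ with $\diam E_n<\eps^n$.
The basic theory goes back to~\cite{ADV}. Non-geometric sequences were allowed
in~\cite{CKMW,Hor}, and Zindulka and Nowakowski~\cite{ZN} recently developed the general
notion. If $s$ is a sequence decreasing to zero, a set in a metric space is
\emph{$\clos s$-dominated} if for every $k$ it has a cover $\{E_n\}$ with
$\diam E_n<s_{kn}$. Such sets form a $\sigma$-ideal $\DD(\clos s)$, and $s_n=2^{-n}$
gives the microscopic sets.

A small set can thus be graded in two ways: by the sequences that dominate it, and by
the gauges $\phi$ for which it belongs to the null ideal $\NN(\hm^\phi)$ of the Hausdorff
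measure $\hm^\phi$. Comparing the two is the main theme of~\cite{ZN}, where it is proved that
\begin{itemize}
\item $\DD(\clos s)\subs\NN(\hm^\phi)$ in all metric spaces if and only if
$\sum_n\phi(s_n)<\infty$,
\item for continuous $\phi$, the ideal $\NN(\hm^\phi)$ is the union of these $\DD(\clos s)$,
\item $\NN(\hm^\phi)\subs\DD(\clos s)$ if $\phi(s_n)=1/n$,
\item the microscopic ideal is neither a Hausdorff null ideal nor an intersection of such ideals.
\end{itemize}
The ideals differ in their cardinal invariants too, see Kwela~\cite{Kw} and the
sequel~\cite{ZNV} to~\cite{ZN}.

By the first two items, the sequences that dominate a set determine the continuous gauges
for which it is null. The opposite direction has been missing.
\begin{mainquestion}
Suppose that $\hm^\phi(E)$ is known for every gauge $\phi$. How accurately does this
determine the sequences that dominate $E$?
\end{mainquestion}

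We answer this question for analytic sets. The answer involves the towers $\tau_0=1$,
$\tau_{m+1}=2^{\tau_m}$ and the iterated logarithm $\log^*n=\min\{m:n\leq\tau_m\}$.

\medskip
The paper is arranged as follows. Section~\ref{sec:nets} turns domination into a covering
problem on trees. Section~\ref{sec:frac} shows how to round fractional covers of a tree
and derives a characterization of dominated sets by potentials.

Sections~\ref{sec:frost1} and~\ref{sec:frost2} contain the main result, a Frostman lemma
for dominated sets. Let $Q_\mu(r)$ be the supremum of the $\mu$-measures of sets of diameter
less than $r$. A set that carries a probability measure with $\sum_nQ_\mu(t_n)<\infty$ is
clearly not $\clos t$-dominated. We prove that, for any sequence $t$, every analytic set in
$\Rset^d$ that is not $\clos t$-dominated carries a probability measure with
\[
  \sup_N\sum_{n=N}^{2^N}Q_\mu(t_n)<\infty,\qquad\text{and hence}\qquad
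  \sum_{n\leq N}Q_\mu(t_n)=O(\log^*N)
\]
(Theorem~\ref{frostman}). The order $\log^*N$ is optimal, even for compact non-microscopic
sets on the line (Theorem~\ref{sharp}).

Section~\ref{sec:haus} answers the question. For arbitrary sequences $s,t$,
Theorem~\ref{compare} gives a numerical condition that is necessary and sufficient for
$\clos t$-domination to follow from the vanishing of all $\hm^\phi$ with
$\sum_n\phi(s_n)<\infty$. For microscopic sets and nondecreasing $h\colon\nset\to\nset$
it says that the implication
\[
  \Bigl(\hm^\phi(E)=0\text{ whenever }\sum\nolimits_n\phi(2^{-nh(n)})<\infty\Bigr)
  \implies E\text{ is microscopic}
\]
holds for all analytic $E\subs\Rset$ if and only if
\[
  \sum_m\frac1{h(\tau_m)}<\infty.
\]
So $h=(1+\log^*)^2$ works and $h=1+\log^*$ does not. For comparison, the third item above
gives the implication when $\sum_n1/(nh(n))<\infty$, which requires $h$ to outgrow the
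ordinary logarithm. No other use of Hausdorff measures can do better
(Corollary~\ref{answer}). In particular, a microscopic and a non-microscopic compact set can
have the same Hausdorff measure for \emph{every} gauge. Theorem~\ref{families} describes
the countable families of regular sequences for which this does not happen.

Section~\ref{sec:add} settles several questions of~\cite{ZN} about additive shifts and
corrects one of its statements. Two lemmas on numerical sequences are deferred to
Section~\ref{sec:chains}. In Section~\ref{sec:rem} we show that polar sets are microscopic
and that analyticity cannot be dropped, and we list some questions.

\medskip
The iterated logarithm has a finite ancestor. Covering by balls of prescribed radii is
related to fire containment on trees, as shown by Chakrabarty, Goyal and
Krishnaswamy~\cite{CGK}. Chalermsook and Chuzhoy~\cite{CC} proved that the natural linear
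relaxation of the latter problem has integrality gap $\Theta(\log^*n)$.
Adjiashvili, Baggio and Zenklusen~\cite{ABZ} compress the tree so that level $j$ has budget
of order $2^j$, and exploit the sparsity of extreme solutions; we use both ideas.
Fractional covers and the Hahn--Banach theorem are used as in Howroyd~\cite{How}.
The main new ingredients are a rounding lemma for overlapping windows of scales, which gives
the exact criterion, and a capacity taken modulo a suitable $\sigma$-ideal, which reaches
analytic sets without any loss.

\section{Dominated sets and nets}\label{sec:nets}

We keep the notation of~\cite{ZN}. Thus $\omega=\{0,1,\dots\}$,
$\nset=\omega\setminus\{0\}$, logarithms are binary, and $\SEQ$ consists of the positive
sequences $\seq{s_n:n\in\nset}$ that strictly decrease to $0$. A \emph{gauge} is a
nondecreasing right-continuous function $\phi\colon[0,\infty)\to[0,\infty)$ that vanishes
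exactly at $0$.

\begin{defn}
Let $s\in\SEQ$ and $S\subs\SEQ$.
\begin{itemize}
\item Put $s^{\times k}=\seq{s_{kn}}$ and $s^{+k}=\seq{s_{n+k}}$. Put
$\clos S=\{s^{\times k}:s\in S,\ k\in\nset\}$, $\clos s=\clos{\{s\}}$ and
$\widehat s=\{s^{+k}:k\in\nset\}$.
\item A sequence of sets $\seq{E_n}$ is \emph{$s$-fine} if $\diam E_n<s_n$ for all $n$.
A set is \emph{$S$-dominated} if it has an $s$-fine cover for each $s\in S$.
These sets form the family $\DD(S)$.
\item $\NN[s]=\bigcap\{\NN(\hm^\phi):\phi\circ s\in\ell^1\}$.
\end{itemize}
\end{defn}

We need two elementary facts from \cite[Theorems 2.4 and 4.1]{ZN}: $\DD(\clos S)$ is a
$\sigma$-ideal, and
\begin{equation}\label{easy}
  \DD(\clos s)\subs\NN[s].
\end{equation}

\subsection*{Concentration functions}
A \emph{measure on $E$} will mean a Borel probability measure whose support is a compact
subset of $E$. Its \emph{concentration function} is
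\[
  Q_\mu(r)=\sup\{\mu(F):F\text{ closed},\ \diam F<r\}.
\]
\begin{lem}\label{mass}
If there is a measure $\mu$ on $E$ with $\sum_nQ_\mu(s_n)<\infty$, then $E\notin\NN[s]$.
In particular, $E$ is not $\clos s$-dominated.
\end{lem}
\begin{proof}
Let $\phi(0)=0$, $\phi=Q_\mu(s_n)$ on $[s_{n+1},s_n)$, and $\phi=1$ on $[s_1,\infty)$.
This is a gauge, $\phi\circ s\in\ell^1$, and $\mu(F)\leq\phi(\diam F)$ for closed $F$.
Hence $\hm^\phi(E)\geq1$.
\end{proof}

\subsection*{Nets}
All trees $T=\bigcup_{j\in\omega}T_j$ have finite levels $T_j$ and no terminal nodes;
several roots are allowed. The compact space of branches is $[T]$, and $x_j$ is the node of
the branch $x$ in $T_j$. We write $[v]$ for the set of branches through $v$, and
$[A]=\bigcup_{v\in A}[v]$. A set $A\subs T$ is a \emph{$\theta$-cover} of $F\subs[T]$ if
$F\subs[A]$ and $\abs{A\cap T_j}\leq\theta2^j$ for all $j$.

\begin{defn}
Let $t\in\SEQ$. A \emph{$t$-net} on a compact metric space $X$ is a tree $T$ with a
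continuous surjection $\pi\colon[T]\to X$ and a constant $C$ such that, for all $j$,
\begin{itemize}
\item $\diam\pi[v]<t_{2^j}$ for $v\in T_j$,
\item each open ball of radius $t_{2^j}$ meets at most $C$ of the sets $\pi[v]$, $v\in T_j$.
\end{itemize}
\end{defn}

Recall that a space is \emph{doubling} if each ball is covered by a bounded number of balls
of half its radius.
\begin{lem}
A compact space that is ultrametric or doubling has a $t$-net for every $t\in\SEQ$.
\end{lem}
\begin{proof}
In the ultrametric case let $T_j$ be the partition into open balls of radius $t_{2^j}$.

In the doubling case let $r_i=4^{-i}t_1$ and choose maximal $r_i$-separated sets
$P_0\subs P_1\subs\cdots$. Attach each point of $P_{i+1}$ to a nearest point of $P_i$.
Each branch of this tree converges to a point within $\frac43r_i$ of its $i$-th node.
The limit map $\pi$ is continuous and has dense range, so it is onto. Let $T_j$ be a copy
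of $P_i$, where $i$ is least with $3r_i\leq t_{2^j}$. Then $t_{2^j}<12r_i$, and the doubling
property provides $C$.
\end{proof}

\begin{lem}\label{transfer}
Let $T$ be a $t$-net on $X$ and $E\subs X$.
\begin{enum}
\item If $E$ is covered by sets $E_n$, $n\in I\subs\nset$, with $\diam E_n<t_n$, then
$\pi^{-1}(E)\subs[A]$ for some $A$ with $\abs{A\cap T_j}\leq C\abs{I\cap[2^j,2^{j+1})}$
for all $j$.
\item $E\in\DD(\clos t)$ if and only if $\pi^{-1}(E)$ has a $\theta$-cover for every $\theta>0$.
\end{enum}
\end{lem}
\begin{proof}
(i) For $n\in I\cap[2^j,2^{j+1})$ put into $A$ all $v\in T_j$ such that $\pi[v]$ meets $E_n$.

(ii) For the forward implication apply (i) to the multiples of a large power of $2$.
Conversely, enumerate a $\frac1{2k}$-cover level by level. If the $n$-th node $v$ is in $T_j$,
then $kn\leq2^j$, so $\diam\pi[v]<t_{kn}$.
\end{proof}

\section{Fractional covers}\label{sec:frac}

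A function $z\colon T\to[0,\infty)$ can be viewed as a cover that uses a fraction $z(v)$ of
each node. We write $z(V)=\sum_{v\in V}z(v)$. In this section we show that $z$ can be replaced
by a genuine cover if each branch collects its weight within one window of levels.

\begin{defn}
A \emph{schedule} is a function $\kappa\colon\omega\to\omega$ with $\kappa(j)\leq j$ whose
\emph{windows}
\[
  G_n=\{j:\kappa(j)\leq n\leq j\}
\]
are finite and satisfy $\abs{G_n}=o(2^n)$.
\end{defn}
Note that $n=\min G_n$, and that
\begin{equation}\label{window}
  i,j\in G_n\text{ and }i\leq j\implies j\in G_i.
\end{equation}
The \emph{standard schedule} is the one with $G_n=\{n\}\cup[n,2^{n/2}]$. For this schedule,
all large $N$ and $i=\lfloor\log N\rfloor$,
\begin{equation}\label{standard}
  N\leq n\leq2^N\implies\lfloor\log n\rfloor\in G_i\cup G_{2i+2}.
\end{equation}

\begin{lem}\label{round}
For every schedule and every $z\colon T\to[0,\infty)$ there is $A\subs T$ such that
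\begin{enum}
\item $\abs{A\cap T_j}\leq z(T_j)+\abs{G_j}$, and $A\cap T_j=\emptyset$ if $z(T_j)=0$,
\item $x\in[A]$ whenever $\sum_{j\in G_n}z(x_j)\geq1$ for some $n$.
\end{enum}
\end{lem}
\begin{proof}
We define recursively the sets $A\cap T_i$ and functions $z^i\geq0$ on the levels $j\geq i$,
keeping $z^i(T_j)\leq z(T_j)$. Let $z^0=z$.

Given $z^i$, let $V=\{v\in T_i:0<z^i(v)<1\}$, and let $m_j(v)$ be the sum of $z^i$ over the
descendants of $v$ in $T_j$. Consider the vectors $p\in[0,1]^V$ that satisfy
\[
  \sum_{v\in V}p_v=z^i(V),\qquad
  \sum_{v\in V}\frac{1-p_v}{1-z^i(v)}\,m_j(v)=\sum_{v\in V}m_j(v)
  \quad(j\in G_i\setminus\{i\}).
\]
They form a compact convex set, which contains the vector $p_v=z^i(v)$. Let $p$ be an extreme
point. As there are $\abs{G_i}$ affine equations, at most $\abs{G_i}$ coordinates of $p$ lie
in $(0,1)$. Put
\[
  A\cap T_i=\{v\in T_i:z^i(v)\geq1\}\cup\{v\in V:p_v>0\}.
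\]
The first equation gives (i) for level $i$. If $j>i$ and $u\in T_j$ descends from $v\in T_i$, let
\[
  z^{i+1}(u)=\begin{cases}
    0&\text{if }v\in A,\\
    z^i(u)/(1-z^i(v))&\text{if }v\notin A\text{ and }j\in G_i,\\
    z^i(u)&\text{otherwise.}
  \end{cases}
\]
The other equations give $z^{i+1}(T_j)\leq z^i(T_j)$, so the recursion continues.

To prove (ii), suppose that $x\notin[A]$. Put $\sigma_i=\sum_{j\in G_n,\,j\geq i}z^i(x_j)$
and suppose that $\sigma_0\geq1$. If $i\notin G_n$, then $\sigma_{i+1}\geq\sigma_i$.
If $i\in G_n$, then by~\eqref{window}
\[
  \sigma_{i+1}=\frac{\sigma_i-z^i(x_i)}{1-z^i(x_i)}.
\]
So $\sigma_i\geq1$ for all $i$. This is impossible, because $\sigma_i=0$ for $i>\max G_n$.
\end{proof}

The first consequence describes arbitrary dominated sets as the sets on which certain
potentials are infinite. Balls are open here.
\begin{thm}
Let $X$ be compact and either doubling or ultrametric. A set $E\subs X$ is
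$\clos t$-dominated if and only if there are measures $\nu_n$ on $X$ such that
\[
  \sup_N\sum_{n=N}^{2^N}\nu_n(B(x,t_n))=\infty\quad\text{for all }x\in E.
\]
\end{thm}
\begin{proof}
Let $E$ be dominated. For $k\in\nset$ take a $t^{\times4^k}$-fine cover
$\seq{E^k_i:i\in\nset}$ by nonempty sets and pick $y^k_i\in E^k_i$. Let $\nu_n$ place,
for each $k$, mass $2^{-k}$ at $y^k_{\lceil n/4^k\rceil}$. If $x\in E^k_i$, then
$\nu_n(B(x,t_n))\geq2^{-k}$ for $4^k(i-1)<n\leq4^ki$. So the sum with $N=4^ki/2$ is at
least $2^{k-1}$.

Conversely, take a $t$-net, the standard schedule and $\theta>0$. Choose $n_0$ so that
$\abs{G_j}\leq\theta2^j$ for $j\geq n_0$. For $v\in T_j$ let $z(v)=0$ if $j<n_0$, and otherwise
\[
  z(v)=\theta\sum_{2^j\leq n<2^{j+1}}\nu_n\{y:d(y,\pi[v])<t_{2^j}\}.
\]
Then $z(T_j)\leq C\theta2^j$. By~\eqref{standard}, each $x\in\pi^{-1}(E)$ satisfies the
hypothesis of Lemma~\ref{round}(ii). So $\pi^{-1}(E)$ has a $(C+1)\theta$-cover, and
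Lemma~\ref{transfer} applies.
\end{proof}

\section{Dominated sets versus Frostman measures I}\label{sec:frost1}

In this section we prove the Frostman lemma. Fix a tree $T$, a schedule, $\theta>0$, and
$n_0$ such that $\abs{G_n}\leq\theta2^n$ for $n\geq n_0$.

\subsection*{Weights}
A \emph{weight} is a sequence $y=\seq{y^n:n\geq n_0}$, where $y^n$ is a nonnegative function
on the finite set $\bigcup_{j\in G_n}T_j$. Define
\[
  \Abs{y^n}=\max_{j\in G_n}2^{-j}\sum_{v\in T_j}\abs{y^n(v)},\qquad
  \Abs y=\sum_n\Abs{y^n},\qquad
  Py(x)=\sum_n\sum_{j\in G_n}y^n(x_j).
\]
The first formula is also used for differences of such functions.

\begin{lem}\label{weak}
If $\Abs y\leq\beta<\infty$, then $\{x:Py(x)>\beta/\theta\}$ has a $2\theta$-cover that
uses only levels from $\bigcup\{G_n:y^n\neq0\}$.
\end{lem}
\begin{proof}
Let $\Lambda_j=\sum_{n:\,j\in G_n}\Abs{y^n}$. For $v\in T_j$ put
$z(v)=\theta\Lambda_j^{-1}\sum_{n:\,j\in G_n}y^n(v)$, or $z(v)=0$ if $\Lambda_j=0$.
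Then $z(T_j)\leq\theta2^j$, and $z$ vanishes below level $n_0$. Moreover,
\[
  \theta Py(x)=\sum_j\Lambda_jz(x_j)=\sum_n\Abs{y^n}\sum_{j\in G_n}z(x_j).
\]
If this exceeds $\beta$, then one of the inner sums on the right exceeds $1$.
Apply Lemma~\ref{round}.
\end{proof}

\subsection*{A capacity}
A bounded sequence of weights can lose mass to ever higher levels. We compensate for this by
neglecting the following sets. Call $F\subs[T]$ \emph{thin} if, for every $N$, it has a finite
$2\theta$-cover that uses only levels above $N$. Let $\ZZ$ be the family of countable unions
of thin sets. Every $Z\in\ZZ$ has a $2\theta$-cover, since the thin pieces can be covered
using disjoint ranges of levels. Define
\[
  \Gamma(F)=\inf\{\Abs y:Py\geq1\text{ on }F\setminus Z\text{ for some }Z\in\ZZ\}.
\]

\begin{lem}\label{capacity}
\begin{enum}
\item If $\Gamma(F)<\theta$, then $F$ has a $4\theta$-cover.
\item If $F_1\subs F_2\subs\cdots$ and $\Gamma(F_i)<\beta<\theta$ for all $i$, then
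$\Gamma(\bigcup_iF_i)\leq\beta$.
\end{enum}
\end{lem}
\begin{proof}
(i) Combine Lemma~\ref{weak} with a $2\theta$-cover of the exceptional set $Z$.

(ii) Let $F=\bigcup_iF_i$. Choose $y_i$ and $Z_i\in\ZZ$ with $\Abs{y_i}<\beta$ and
$Py_i\geq1$ on $F_i\setminus Z_i$. Passing to a subsequence, we may suppose that
$y_i^n\to y^n$ for each $n$. Then $\alpha=\Abs y\leq\beta$. Fix $0<\eps<\theta-\beta$ and put
$\gamma=\beta-\alpha+\eps<\theta$. Pass to a further subsequence and choose $N_i>i$ so that
\[
  \sum_{n\leq i}\Abs{y_i^n-y^n}+\sum_{n>N_i}\Abs{y^n_i}<\eps2^{-i}.
\]
Let $e_i$ be the weight with components $\abs{y_i^n-y^n}$ for $n\leq i$, $y_i^n$ for $n>N_i$,
and $0$ otherwise. Let $u_i$ have components $y_i^n$ for $i<n\leq N_i$, and $0$ otherwise.
With $e=\sum_ie_i$ we have $\Abs e\leq\eps$ and
\[
  y_i\leq y+e+u_i.
\]
Also $\Abs{u_i}\leq\beta-\sum_{n\leq i}\Abs{y_i^n}\leq\gamma$ for large $i$. For such $i$,
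Lemma~\ref{weak} gives a finite $2\theta$-cover of $\{Pu_i>\gamma/\theta\}$ that uses only
levels above $i$. Therefore
\[
  Z=\bigcup_q\bigcap_{i\geq q}\{Pu_i>\gamma/\theta\}\in\ZZ.
\]
Let $x\in F\setminus(Z\cup\bigcup_iZ_i)$. There is $i$ such that $x\in F_i$ and
$Pu_i(x)\leq\gamma/\theta$. So $P(y+e)(x)\geq1-\gamma/\theta$. It follows that
$\Gamma(F)\leq(\alpha+\eps)/(1-\gamma/\theta)$. Letting $\eps\to0$,
\[
  \Gamma(F)\leq\frac{\alpha\theta}{\theta-\beta+\alpha}\leq\beta,
\]
because $(\beta-\alpha)(\theta-\beta)\geq0$.
\end{proof}

\begin{prop}\label{treefrost}
If $F\subs[T]$ is analytic and has no $4\theta$-cover, then there is a measure $\nu$ on $F$
such that
\[
  \sum_{j\in G_n}2^j\max_{v\in T_j}\nu[v]\leq\frac2\theta\quad\text{for all }n\geq n_0.
\]
\end{prop}
\begin{proof}
We begin as in the proof of Choquet's theorem \cite[30.13]{Kec}. Write $F=f(\omega^\omega)$
with $f$ continuous. By Lemma~\ref{capacity}(i), $\Gamma(F)\geq\theta$. By
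Lemma~\ref{capacity}(ii), if an increasing union has $\Gamma>\theta/2$, then so has one of its
terms. Hence we can recursively choose $b\in\omega^\omega$ so that all the sets
\[
  F_l=f\{\xi:\xi(i)\leq b(i)\text{ for }i<l\}
\]
satisfy $\Gamma(F_l)>\theta/2$. The set $K=f\{\xi:\xi\leq b\}\subs F$ is compact, and every
open $U\supseteq K$ contains some $F_l$. Indeed, otherwise there are $\xi^l$, bounded by $b$
below $l$, with $f(\xi^l)\notin U$, and a subsequence converges to some $\xi\leq b$.

If $y$ has finitely many nonzero components, then $Py$ is continuous. If moreover $Py>1$
on $K$, then $Py>1$ on some $F_l$, whence $\Abs y>\theta/2$. So the convex set
\[
  \{Py|_K:y\text{ has finitely many nonzero components},\ \Abs y\leq\theta/2\}\subs C(K)
\]
misses the open convex set $\{g\in C(K):g>1\}$. A separating functional is bounded below on
the latter set, so it is positive. After normalization it is a probability measure $\nu$ on
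$K$, and $\int Py\,d\nu\leq1$ for all the above $y$.

Given $n\geq n_0$, pick for each $j\in G_n$ a node $v_j\in T_j$ of largest measure.
The weight with $y^n(v_j)=\theta2^{j-1}$ and all other values zero gives the required
inequality.
\end{proof}

\subsection*{The Frostman lemma}
\begin{thm}\label{frostman}
Let $X$ be complete and doubling, or compact and ultrametric. Let $t\in\SEQ$, and let
$E\subs X$ be analytic and not $\clos t$-dominated.
\begin{enum}
\item For every schedule there is a measure $\mu$ on $E$ with
\[
  \sup_n\sum_{j\in G_n}2^jQ_\mu(t_{2^j})<\infty.
\]
\item There is a measure $\mu$ on $E$ with $\sup_N\sum_{n=N}^{2^N}Q_\mu(t_n)<\infty$.
In particular, $\sum_{n\leq N}Q_\mu(t_n)=O(\log^*N)$.
\end{enum}
\end{thm}
\begin{proof}
(i) A complete doubling space is $\sigma$-compact and $\DD(\clos t)$ is a $\sigma$-ideal,
so we may suppose that $X$ is compact. Take a $t$-net. By Lemma~\ref{transfer}, the analytic
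set $\pi^{-1}(E)$ has no $4\theta$-cover for some $\theta>0$. Let $\mu$ be the image under
$\pi$ of the measure $\nu$ from Proposition~\ref{treefrost}. Then
$Q_\mu(t_{2^j})\leq C\max_{v\in T_j}\nu[v]$.

(ii) We have $\sum_{2^j\leq n<2^{j+1}}Q_\mu(t_n)\leq2^jQ_\mu(t_{2^j})$. So the first claim
follows from (i) for the standard schedule and~\eqref{standard}. For the second, add up the
estimates for $N=\tau_0,\tau_1,\dots$.
\end{proof}

\section{Dominated sets versus Frostman measures II}\label{sec:frost2}

We now show that the iterated logarithm is necessary. The sets we construct are built in
layers, and each piece of a layer gets a scale of its own at which it splits. Related
constructions appear in~\cite{CC}, \cite[Lemma 3.10]{CKMW} and \cite[Theorem 6.8]{ZN}.

\begin{defn}
\begin{itemize}
\item A sequence $t\in\SEQ$ is \emph{regular} if $\sum_{n\geq m}t_n=O(mt_m)$.
\item A \emph{chain} is a sequence $\seq{J_m:m\in\nset}$ of nonempty finite subsets of $\nset$
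such that $\max J_m<\min J_{m+1}$ and $\abs{J_{m+1}}\geq4^{\max J_m}$.
\end{itemize}
\end{defn}
The sequences $2^{-n^q}$ for $q>0$ and $(n+1)^{-q}$ for $q>1$ are regular. Every infinite
subset of $\nset$ contains the terms of a chain. The integer intervals
$(\tau_{2m-1},\tau_{2m}]$ form a chain, which we call the \emph{tower chain}.

\subsection*{Binary nets}
We use nets in which $T_j$ is a copy of the set of binary strings of length $\ell_j$, so that
$[T]=2^\omega$, and in which, for some $R\geq2$ and all $j$,
\begin{equation}\label{reg}
  \sum_{i\geq j}2^{i-\ell_i}\leq R\,2^{j-\ell_j}.
\end{equation}
There are two cases.
\begin{itemize}
\item \emph{The real case.} Let $t$ be regular and $X=[0,t_1]$. Let $\ell_j$ be least with
$t_12^{-\ell_j}<t_{2^j}$, and $\pi(x)=t_1\sum_ix(i)2^{-i-1}$. Then~\eqref{reg} follows from
$\sum_{i>j}2^it_{2^i}\leq2\sum_{n>2^j}t_n$.
\item \emph{The ultrametric case.} Let $t$ be arbitrary, $X=2^\omega$, $\ell_j=2j$, and let
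$\pi$ be the identity. The distance of $x\neq y$ is $t_{2^j}$, where $j$ is least such that
$x$ and $y$ differ in one of the first $2j$ places.
\end{itemize}
Fix an integer $p\geq-2$. By~\eqref{reg}, the tail sums $r_j=\sum_{i\geq j}2^{i-\ell_i}$
satisfy $r_{j+1}\leq(1-1/R)r_j$. So $2^{j-\ell_j}\leq R(1-1/R)^{j-i}2^{i-\ell_i}$ for
$j\geq i$. Taking logarithms, we find $B\geq2$ such that
\begin{equation}\label{room}
  j\geq B(i+1)\implies\ell_j\geq\ell_i+j+p.
\end{equation}
Let $w$ be a binary string, $j\geq2$ and $\ell_j\geq\abs w+j+p$. The \emph{$j$-children} of
$w$ are the $2^{j+p}$ nodes of $T_j$ obtained by appending to $w$ an arbitrary string of
length $j+p$ and then zeros.

Let $\leb$ be the coin-tossing measure. Given $A\subs T$, call $w$ \emph{free} if
$\leb([A]\cap[w])\leq\frac12\leb[w]$. Since $[A]$ is open, a branch with infinitely many free
initial segments is not in $[A]$.

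\begin{lem}\label{free}
Let $\eps_p=2^p/(5+5R)$ and suppose that $\abs{A\cap T_i}\leq\eps_p2^i$ for all $i$.
If $w$ is free and its $j$-children are defined, then one of them is free.
\end{lem}
\begin{proof}
At most half of the $2^{j+p}$ cylinders $[w\sigma]$ with $\abs\sigma=j+p$ are contained in
$[A]$. So the nodes of $A$ of length at most $\abs w+j+p$ meet at most $2^{j+p-1}$ children.
Every other node of $A$ of level at most $j$ meets at most one child, and there are fewer
than $2\eps_p2^j$ such nodes.

By~\eqref{reg}, the nodes of $A$ of level above $j$ have total measure at most
$\eps_pR2^j2^{-\ell_j}$. So there are at most $2\eps_pR2^j$ children of which they occupy more
than a half. Since $2\eps_p(1+R)<2^{p-1}$, some child is left.
\end{proof}

\begin{prop}\label{layered}
In either of the two cases, for every chain $\seq{J_m}$ and every $p\geq-2$ there is a compact
set $L\subs X$ such that
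\begin{enum}
\item for all large $m$, $L$ has a cover that consists, for each $j\in J_m$, of at most
$2^{j+p}$ closed sets of diameter less than $t_{2^j}$,
\item $L\notin\DD(\clos t)$,
\item $L\notin\DD(\widehat t\,)$, provided that $\eps_p\geq C$, the constant of the net.
\end{enum}
\end{prop}
\begin{proof}
Omitting finitely many terms of the chain, we may suppose that $\min J_1\geq B$ and that
$4^n\geq2^{n+p+1}+B(n+1)$ for $n\geq\min J_1$.

Let $W_0$ consist of the empty string. Given $W_{m-1}$, assign to its elements $w$ pairwise
distinct levels $j(w)\in J_m$ for which the $j(w)$-children of $w$ are defined. Let $W_m$ be
the set of all these children. For $m=1$ this is possible by~\eqref{room} with $i=0$.
For $m>1$ put $n=\max J_{m-1}$. Then $\abs{W_{m-1}}\leq2^{n+p+1}$, and $J_m$ has at least this
many elements $j\geq B(n+1)$, so~\eqref{room} applies again.

Let $L_0=\bigcap_m[W_m]$ and $L=\pi(L_0)$. The sets $\pi[w]$, $w\in W_m$, witness (i).

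We claim that $L_0$ has no $\eps_p$-cover $A$ with $\leb[A]\leq\frac12$. Indeed, for such $A$
the empty string is free. Lemma~\ref{free} then gives nested free nodes $w_m\in W_m$, and they
determine a point of $L_0\setminus[A]$.

Any $\theta$-cover $A$ satisfies $\leb[A]\leq\theta r_0$, so (ii) follows from
Lemma~\ref{transfer}(ii). If $L\in\DD(\widehat t\,)$, then by Lemma~\ref{transfer}(i), for
each $N$ the set $L_0$ has a $C$-cover $A$ that uses only levels $j\geq N$. Since
$\leb[A]\leq Cr_N\to0$, we get (iii).
\end{proof}

\begin{thm}\label{sharp}
For every regular $t$ there are a compact set $L\subs\Rset$ that is not $\clos t$-dominated
and a constant $c$ such that
\[
  \sum_{n\leq N}Q_\mu(t_n)\geq\tfrac14\log^*N-c
\]
for every measure $\mu$ on $L$ and every $N$. For arbitrary $t\in\SEQ$ there is a compact
ultrametric space with these properties.
\end{thm}
\begin{proof}
Apply Proposition~\ref{layered} to the tower chain with $p=0$. For all large $m$ and all $\mu$,
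\[
  1\leq\sum_{j\in J_m}2^jQ_\mu(t_{2^j})\leq2\sum_{\tau_{2m}<n\leq\tau_{2m+1}}Q_\mu(t_n).
\]
Now sum over $m$.
\end{proof}

\section{Dominated sets versus Hausdorff measures}\label{sec:haus}

In this section we answer the question from the introduction.

\begin{defn}
For $s,t\in\SEQ$ let
\[
  a_j=a_j(s,t)=2^{-j}\abs{\{n:s_n\geq t_{2^j}\}}.
\]
Write $s\lhd t$ if $\sum_m\min_{j\in J_m}a_j<\infty$ for every chain $\seq{J_m}$.
\end{defn}
In the natural monotone situation this is a series test.

\begin{prop}\label{series}
Let $h\colon\nset\to\nset$ be nondecreasing and $s_n=t_{nh(n)}$. Then $s\lhd t$ if and only if
$\sum_m1/h(\tau_m)<\infty$.
\end{prop}
\begin{proof}
Here $2^ja_j=\abs{\{n:nh(n)\leq2^j\}}$, so for $j\geq1$
\[
  \frac1{h(2^j)}-2^{-j}\leq a_j\leq\frac1{h(j)}+j2^{-j}.
\]
Every chain has $\max J_m\geq\tau_{m-1}$. So if the series converges, the upper estimate at
$j=\max J_m$ gives $s\lhd t$. If it diverges, use the tower chain, for which
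$\min_{j\in J_m}a_j\geq1/h(\tau_{2m+1})-2^{-\tau_{2m-1}}$.
\end{proof}

\begin{lem}\label{cheap}
Let $\seq{J_m}$ be a chain with $\sum_m\min_{j\in J_m}a_j(s,t)=\infty$. Then the set $L$ of
Proposition~\ref{layered}, with $p=0$, belongs to $\NN[s]$.
\end{lem}
\begin{proof}
Let $\phi\circ s\in\ell^1$ and $c_m=\sum_{j\in J_m}2^j\phi(t_{2^j})$. It suffices to show that
$\liminf_mc_m=0$. Put $\alpha_m=\min(1,\min_{j\in J_m}a_j)$ and
$M=\{m\geq4:\alpha_m\geq2^{-m}\}$. Then $\sum_{m\in M}\alpha_m=\infty$.

Let $m\in M$ and $j\in J_m$. We have $j>4^{\max J_{m-2}}\geq\max J_{m-2}+m+2$. So the interval
$(\alpha_m2^{j-1},\alpha_m2^j]$ lies in $(2^{\max J_{m-2}},2^{\max J_m}]$ and contains at least
$\alpha_m2^{j-2}$ integers $n$. Each of them satisfies $s_n\geq t_{2^j}$. For fixed $m$ these
intervals are disjoint, so every $n$ lies in at most two of them altogether. Hence
\[
  \sum_{m\in M}\alpha_mc_m\leq8\sum_n\phi(s_n)<\infty,
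\]
and $\liminf_mc_m=0$ follows.
\end{proof}

\begin{thm}\label{compare}
For $s,t\in\SEQ$ the following are equivalent.
\begin{enum}
\item $s\lhd t$,
\item in every complete doubling or compact ultrametric space, all analytic sets in $\NN[s]$
are $\clos t$-dominated,
\item all compact ultrametric spaces in $\NN[s]$ are $\clos t$-dominated.
\end{enum}
If $t$ is regular, then they are also equivalent to
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{3}
\item all compact subsets of $\Rset$ in $\NN[s]$ are $\clos t$-dominated.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) By Lemma~\ref{robust}, the shifted sequence $\seq{a_{j+1}}$ also has a
finite sum of minima along every chain. So Lemma~\ref{schedule} yields a schedule and a
summable sequence $\lambda_n\geq0$ such that $a_{j+1}\leq\sum_{n:\,j\in G_n}\lambda_n$.

Let $E$ be analytic and not $\clos t$-dominated, and let $\mu$ be given by
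Theorem~\ref{frostman}(i) for this schedule. At most $2^{j+1}a_{j+1}$ terms of $s$ lie in
$[t_{2^{j+1}},t_{2^j})$. Therefore
\[
  \sum_{i:\,s_i<t_1}Q_\mu(s_i)\leq2\sum_ja_{j+1}2^jQ_\mu(t_{2^j})
  \leq2\sum_n\lambda_n\sum_{j\in G_n}2^jQ_\mu(t_{2^j})<\infty.
\]
By Lemma~\ref{mass}, $E\notin\NN[s]$.

Clearly (ii) implies (iii) and (iv). If (i) fails, then Proposition~\ref{layered} and
Lemma~\ref{cheap} refute (iii) and, for regular $t$, also (iv).
\end{proof}

\subsection*{Sets with the same Hausdorff measures}
So far we have used Hausdorff measures only through the ideal $\NN[s]$. The next theorem shows
that nothing was lost. Its proof is a compact version of the Cantor set construction behind
the mass transference principle~\cite{BV}. We use the classical Frostman lemma
\cite[Lemma 3.1.1]{BP}: if $L\subs\Rset$ is compact and $\hm^\phi(L)>0$, then some measure
$\mu$ on $L$ satisfies $\mu(I)\leq c\,\phi(\abs I)$ for a constant $c$ and all intervals $I$.

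\begin{thm}\label{twin}
Let $S\subs\SEQ\cap\ell^1$ be countable and nonempty, and let $L\subs\Rset$ be a compact set
in $\bigcap_{s\in S}\NN[s]$. Then there is a compact $\clos S$-dominated set $K\subs\Rset$
such that
\[
  \hm^\phi(K\cup L)=\hm^\phi(K)\quad\text{for every gauge }\phi.
\]
\end{thm}
\begin{proof}
We shall arrange that $\hm^\phi(K)=\infty$ whenever $\hm^\phi(L)>0$.

List $\clos S$ as $u^1,u^2,\dots$. By Lemma~\ref{mass} and monotonicity,
$\sum_nQ_\mu(u^m_n)=\infty$ for every $m$ and every measure $\mu$ on $L$. The function
$\mu\mapsto Q_\mu(r)$ is lower semicontinuous, being the supremum of the measures of open
intervals shorter than $r$. As the measures on $L$ form a compact space, the divergence is
uniform in $\mu$.

\emph{Construction.} Let $\WW_0=\{[0,1]\}$. Given a finite disjoint family $\WW_{m-1}$ of
closed intervals, choose pairwise disjoint finite sets $I_w\subs\{2,3,\dots\}$,
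$w\in\WW_{m-1}$, such that
\[
  \sum_{n\in I_w}u_n^m\leq\frac{\abs w}2,\qquad
  \sum_{n\in I_w}Q_\mu(u_n^m)\geq2^m\quad\text{for all measures $\mu$ on }L.
\]
Fix $w$, and let $l_1>l_2>\dots>l_q$ be the numbers $u_n^m$, $n\in I_w$. Let
$\xi_1,\xi_2,\dots$ be the sequence $\frac12,\frac14,\frac34,\frac18,\frac38,\dots$ of dyadic
rationals. The $i$-th \emph{child} of $w$ is the closed interval of length $l_i$ with left
endpoint
\[
  \min w+\Bigl(\abs w-\sum_{k\leq q}l_k\Bigr)\xi_i+\sum_{k\leq q,\ \xi_k<\xi_i}l_k.
\]
The children lie in $w$. Since $\xi_1,\dots,\xi_i$ are at least $1/(2i)$ apart,
\begin{equation}\label{gaps}
  \text{the first $i$ children of $w$ are at least $\abs w/(4i)$ apart.}
\end{equation}
Let $\WW_m$ consist of all the children, and let $K=\bigcap_m\bigcup\WW_m$. Since
$u^m_n<u^m_{n-1}$, the family $\WW_m$ can be indexed as a $u^m$-fine cover. So
$K\in\DD(\clos S)$.

\emph{The measure of $K$.} Let $\hm^\phi(L)>0$. By the Frostman lemma there is a measure $\mu$
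on $L$ such that $\psi=Q_\mu\leq c\phi$. The function $\psi$ is nondecreasing and subadditive, so
\begin{equation}\label{subadd}
  \psi(r')/r'\leq2\psi(r)/r\quad\text{for }0<r\leq r'.
\end{equation}
Since $u^1\in\ell^1$ and $\psi\circ u^1\notin\ell^1$, it follows that $\psi(r)/r\to\infty$
as $r\to0$.

Define a measure $\nu$ on $K$ by dividing the mass of each $w$ among its children in
proportion to $\psi(l_i)$. Then $\nu(w)\leq2^{-m}\psi(\abs w)\leq2^{-m}$ for $w\in\WW_m$, $m\geq1$.

Let $B$ be a closed interval that meets a child of $w$. Let $w'$ be the first such child, and
put $\rho=\abs{B\cap w}/\abs w$. By~\eqref{gaps}, for every $i$ the interval $B$ meets at most
$4\rho i$ of the first $i$ children other than $w'$. As $\psi(l_i)$ is nonincreasing,
summation by parts gives
\[
  \nu(B\cap w)\leq\nu(B\cap w')+4\rho\,\nu(w).
\]
Iterating, we get a finite or infinite nested sequence $w_m\in\WW_m$ with
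\[
  \nu(B)\leq4\sum_{m\geq0}\nu(w_m)\frac{\abs{B\cap w_m}}{\abs{w_m}}.
\]
By~\eqref{subadd}, the $m$-th term of the sum is at most $2^{1-m}\psi(\abs B)$ for $m\geq1$.
So for each $m_0$ there is a constant $c(m_0)$, independent of $B$, such that
\[
  \nu(B)\leq c(m_0)\abs B+2^{3-m_0}\psi(\abs B).
\]
Hence $\nu(B)=o(\phi(\abs B))$ uniformly as $\abs B\to0$, and $\hm^\phi(K)=\infty$.
\end{proof}

Say that two sets are \emph{Hausdorff equivalent} if they have the same measure $\hm^\phi$ for
every gauge $\phi$.

\begin{coro}\label{answer}
Let $s\in\SEQ\cap\ell^1$ and let $t$ be regular.
\begin{enum}
\item If $s\lhd t$, then every analytic set of reals that is Hausdorff equivalent to an
$\clos s$-dominated set is $\clos t$-dominated.
\item Otherwise there are Hausdorff equivalent compact sets $K,K'\subs\Rset$ with
$K\in\DD(\clos s)$ and $K'\notin\DD(\clos t)$.
\end{enum}
In particular, some compact microscopic set is Hausdorff equivalent to a compact set that is
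not microscopic.
\end{coro}
\begin{proof}
(i) follows from~\eqref{easy} and Theorem~\ref{compare}. For (ii), take a compact
$L\in\NN[s]\setminus\DD(\clos t)$ from Theorem~\ref{compare}, take $K$ from
Theorem~\ref{twin}, and let $K'=K\cup L$. The last claim holds because $a_j(t,t)=1$ for all $j$.
\end{proof}

We can now say which ideals of dominated sets are determined by Hausdorff measures.

\begin{thm}\label{families}
Let $S$ be a nonempty countable set of regular sequences. The following are equivalent.
\begin{enum}
\item For every $t\in S$ there is $s\in S$ with $s\lhd t$,
\item an analytic set $E\subs\Rset$ is $\clos S$-dominated if and only if
$E\in\bigcap_{s\in S}\NN[s]$,
\item of two Hausdorff equivalent compact subsets of $\Rset$, either both or neither are
$\clos S$-dominated.
\end{enum}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) follows from~\eqref{easy} and Theorem~\ref{compare}, and
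(ii)$\Rightarrow$(iii) is clear.

Suppose that (i) fails for some $t$. For each $s\in S$ there is a chain along which the minima
of $a_j(s,t)$ have infinite sum. Concatenate finite segments of these chains, each with sum at
least $1$ and each starting far enough out, using every $s$ infinitely often. This gives one
chain that works for all $s\in S$. Proposition~\ref{layered} and Lemma~\ref{cheap} yield a
compact $L\in\bigcap_{s\in S}\NN[s]$ that is not $\clos t$-dominated. With $K$ from
Theorem~\ref{twin}, the sets $K$ and $K\cup L$ refute (iii).
\end{proof}

\subsection*{The reverse inclusion}
Proposition~\ref{layered} also answers \cite[Question 9.6]{ZN}.
\begin{coro}
The inclusion $\NN(\hm^\phi)\subs\DD(\clos t)$ holds in all separable metric spaces if and only
if $\liminf_nn\phi(t_n)>0$. For regular $t$, the same condition characterizes the inclusion
on $\Rset$.
\end{coro}
\begin{proof}
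Sufficiency is essentially \cite[Corollary 5.8]{ZN}. Let $n\phi(t_n)\geq c>0$ for all $n$, and
let $\hm^\phi(E)=0$. Given $k$, there are a cover $\{E_n\}$ of $E$ and a nonincreasing positive
sequence $d_n\geq\diam E_n$ with $\sum_n\phi(d_n)<c/k$. Then
$\phi(d_n)<c/(kn)\leq\phi(t_{kn})$, so $d_n<t_{kn}$.

If the lower limit is $0$, there is an infinite set $J$ with
$\sum_{j\in J}2^j\phi(t_{2^j})<\infty$. Proposition~\ref{layered}, for a chain within $J$,
gives a set in $\NN(\hm^\phi)\setminus\DD(\clos t)$.
\end{proof}

\section{Additively complete sets}\label{sec:add}

Zindulka and Nowakowski ask when $\DD(\widehat t\,)$ is an ideal and when it equals
$\DD(\clos t)$. The following answers \cite[Questions 9.8(i) and 9.9]{ZN}.

\begin{thm}\label{additive}
Let $t$ be regular. On the line,
\begin{enum}
\item there is a compact set in $\DD(\widehat t\,)\setminus\DD(\clos t)$,
\item $\DD(\widehat t\,)$ is not an ideal.
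\end{enum}
For arbitrary $t\in\SEQ$ both statements hold in a suitable compact ultrametric space.
\end{thm}
\begin{proof}
Consider a family that consists, for each $j\geq j_0$, of at most $2^{j-2}$ sets of diameter
less than $t_{2^j}$. If it is listed by increasing $j$, a set belonging to $j$ gets an index
$n<2^{j-1}$. So the family is $t^{+k}$-fine whenever $k\leq2^{j_0-1}$. Thus (i) follows from
Proposition~\ref{layered} with $p=-2$.

For (ii), take $p$ so large that $L\notin\DD(\widehat t\,)$, and split $L$ as in
\cite[Lemma 3.8]{CKMW}. Divide the $m$-th cover from Proposition~\ref{layered}(i) into families
$\mathcal U_m^i$, $i<2^{p+2}$, each with at most $2^{j-2}$ sets for each $j\in J_m$. Let $L_i$
consist of the points of $L$ that are covered by $\mathcal U^i_m$ for infinitely many $m$.
Then $L=\bigcup_iL_i$. The families $\bigcup_{m\geq m_0}\mathcal U^i_m$ show that
$L_i\in\DD(\widehat t\,)$.
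\end{proof}

For $t_n=(n+1)^{-q}$ with $q>1$, part (i) contradicts \cite[Theorem 6.9 and Example 6.10(v)]{ZN}.
The proof given there uses \cite[Lemma 6.5]{ZN}, which asserts that pieces such as our $L_i$
can be chosen compact. This cannot be done in general: by \cite[Theorem 6.2]{ZN}, it would make
the set $L$ in (ii) $\widehat t$-dominated. None of our proofs uses those statements.

\section{Appendix: Chains}\label{sec:chains}

Here $\seq{a_j:j\in\omega}$ is an arbitrary nonnegative sequence. The first lemma shows that
the base $4$ in the definition of a chain is immaterial.

\begin{lem}\label{robust}
Let $c>0$, and let $J_m\subs\nset$ be nonempty finite sets with $\max J_m<\min J_{m+1}$ and
$\abs{J_{m+1}}\geq2^{c\max J_m}$. If $\sum_m\min_{j\in J_m}a_j=\infty$, then the same holds
for some chain.
\end{lem}
\begin{proof}
Since $\max J_{m+1}\geq\abs{J_{m+1}}$, we have $\abs{J_{m+2}}\geq4^{\max J_m}$ for large $m$.
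So a tail of the even terms and a tail of the odd terms are chains, and one of them has
infinite sum.
\end{proof}

\begin{lem}\label{schedule}
Suppose that $\sum_m\min_{j\in J_m}a_j<\infty$ for every chain. Then there are a schedule and
a summable sequence $\lambda_n\geq0$ such that
\[
  a_j\leq\sum_{n:\,j\in G_n}\lambda_n\quad\text{for all }j.
\]
\end{lem}
\begin{proof}
Every infinite set contains a chain, so $a_j\to0$. Since $j\in G_j$, finitely many terms do not
matter. Rounding up, we may thus suppose that each $a_j$ is $0$ or $2^{-l}$ with $l\in\omega$.

Let $V(n)$ be the supremum of the sums $\sum_{m=1}^q\min_{j\in J_m}a_j$ over all $q\geq0$, all
integers $n\leq n_0<n_1<\dots<n_q$, and all sets $J_m\subs(n_{m-1},n_m]$ with
$\abs{J_m}\geq2^{n_{m-1}/16}$. The function $V$ is nonincreasing. If it were infinite
everywhere, concatenation and Lemma~\ref{robust} would produce a chain with infinite sum.
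So $V$ is finite from some $n^*$ on.

Fix $r_0\geq1$ such that for all $r\geq r_0$ the number $k=\lceil8\log r\rceil$ satisfies
$k\geq n^*$ and $r-k-1\geq2^{k/16}$. Let $r(j)=\abs{\{i\leq j:a_i=a_j\}}$. Call $j$
\emph{ordinary} if $a_j=2^{-l}$ and $r(j)>r_02^{l/2}$. Put $\kappa(j)=\lceil8\log r(j)\rceil$
for ordinary $j$, and $\kappa(j)=j$ otherwise.

If $j$ is ordinary, then at least $2^{\kappa(j)/16}$ indices $i\in(\kappa(j),j]$ have $a_i=a_j$.
Hence $\kappa(j)<j$. Using these indices as the first set $J_1$, we get
$V(\kappa(j))\geq a_j+V(j)$, that is,
\[
  a_j\leq\sum_{\kappa(j)\leq n<j}\bigl(V(n)-V(n+1)\bigr).
\]
The terms $a_j$ with $j$ not ordinary have sum at most $r_0\sum_l2^{-l/2}<\infty$. So we can
let $\lambda_n$ be $V(n)-V(n+1)$ for $n\geq n^*$ and $0$ for $n<n^*$, increased by $a_n$ when
$n$ is not ordinary.

It remains to count the windows. If $j\in G_n\setminus\{n\}$, then $j$ is ordinary and
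$r(j)\leq2^{n/8}$, so $a_j=2^{-l}$ with $l<n/4$. The pair $(l,r(j))$ determines $j$. Therefore
$\abs{G_n}\leq1+(n/4+1)2^{n/8}=o(2^n)$.
\end{proof}

\section{Remarks and questions}\label{sec:rem}

\subsection*{Polar sets}
The iterated logarithm appears because a fractional cover may use different measures at
different scales. If one measure is used at all scales, a greedy selection in the spirit of
Cartan's lemma~\cite{Car} loses nothing. Balls are closed here.

\begin{prop}
Let $\nu$ be a Borel probability measure on a metric space $X$ and $s\in\SEQ$. The set
$\{x:\sum_n\nu(B(x,s_n))>2\}$ can be covered by balls $B(x_n,2s_n)$. Consequently, every polar
set in the plane is microscopic.
\end{prop}
\begin{proof}
As long as $Y_n=X\setminus\bigcup_{i<n}B(x_i,2s_i)$ is nonempty, choose $x_n\in Y_n$ with
$\nu(B(x_n,s_n))\geq\frac12\sup_{x\in Y_n}\nu(B(x,s_n))$. The balls $B(x_n,s_n)$ are disjoint.
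So if $x\in\bigcap_nY_n$, then $\sum_n\nu(B(x,s_n))\leq2$.

Let $E$ be a bounded polar set, so that some subharmonic function $u\not\equiv-\infty$ equals
$-\infty$ on $E$. The Riesz decomposition theorem \cite[Section 3.7]{Ran} gives a probability
measure $\nu$ with $\int\log^+(1/\abs{x-y})\,d\nu(y)=\infty$ for $x\in E$. Then
$\sum_n\nu(B(x,\eps^n))=\infty$ for all $x\in E$ and $\eps\in(0,1)$. So $E$ is covered by discs
of radii $2\eps^n$.
\end{proof}

Compact sets of finite measure for the gauge $1/\log(1/r)$ have capacity zero, by a theorem of
Erd\H os and Gillis~\cite{EG}. By Borel regularity and capacitability, all plane sets of
$\sigma$-finite measure for this gauge are therefore polar, and hence microscopic. This settles
\cite[Question 9.7]{ZN} for microscopic sets on the line and in the plane.

\subsection*{Non-analytic sets}
Theorem~\ref{compare} needs some definability assumption.

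\begin{prop}\label{CH}
Assume the Continuum Hypothesis and let $t$ be regular. There is a set $E\subs\Rset$ that is not
$\clos t$-dominated, although $\hm^\phi(E)=0$ for every gauge with $\liminf_nn\phi(t_n)=0$.
\end{prop}
\begin{proof}
Work in the real case of Section~\ref{sec:frost2} with $p=0$. For each infinite $J\subs\omega$
let $\seq{w_j:j\in J}$ list every binary string infinitely often. Let $Y(J)$ be the set of
branches that pass through a $j$-child of $w_j$ for infinitely many $j\in J$. Then
$\hm^\phi(\pi Y(J))=0$ whenever $\sum_{j\in J}2^j\phi(t_{2^j})<\infty$, and every gauge in the
statement admits such a $J$.

List as $J^\alpha$, $\alpha<\omega_1$, all infinite subsets of $\omega$. List as $A^\alpha$ all
sets $A$ that satisfy the hypothesis of Lemma~\ref{free} and $\leb[A]\leq\frac12$. Applying
that lemma repeatedly, with levels taken from each $J^\beta$, $\beta\leq\alpha$, infinitely
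often, we find $x^\alpha\in\bigcap_{\beta\leq\alpha}Y(J^\beta)\setminus[A^\alpha]$.
The set $E=\{\pi(x^\alpha):\alpha<\omega_1\}$ is not $\clos t$-dominated by
Lemma~\ref{transfer}, and each $E\setminus\pi Y(J^\beta)$ is countable.
\end{proof}

If $h(n)=\lceil\log(n+1)\rceil$ and $s_n=t_{nh(n)}$, then $s\lhd t$, while this set $E$ belongs
to $\NN[s]$ because $\sum_n1/(nh(n))=\infty$.

\begin{questions}
(i) Can a set as in Proposition~\ref{CH} be constructed in ZFC?

(ii) Does Theorem~\ref{frostman} hold in every analytic metric space if $t_{kn}\leq t_n/2$ for
some $k$ and all $n$?

(iii) For summable sequences $t$ that are not regular, what condition on $s$ and $t$
characterizes Theorem~\ref{compare}(iv)?
\end{questions}

\begin{thebibliography}{99}
\bibitem{ABZ} D. Adjiashvili, A. Baggio and R. Zenklusen,
\emph{Firefighting on trees beyond integrality gaps}, arXiv:1601.00271.

\bibitem{App} J. Appell, \emph{``Small'' sets and operators in functional analysis},
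Rend. Istit. Mat. Univ. Trieste \textbf{33} (2001), 127--199.

\bibitem{ADV} J. Appell, E. D'Aniello and M. V\"ath, \emph{Some remarks on small sets},
Ricerche Mat. \textbf{50} (2001), 255--274.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the
Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) \textbf{164} (2006),
971--992.

\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in probability and analysis},
Cambridge University Press, 2017.

\bibitem{Car} H. Cartan, \emph{Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es
lin\'eaires lacunaires et leurs applications}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{45}
(1928), 255--346.

\bibitem{CGK} D. Chakrabarty, P. Goyal and R. Krishnaswamy,
\emph{The non-uniform $k$-center problem}, arXiv:1605.03692.

\bibitem{CC} P. Chalermsook and J. Chuzhoy, \emph{Resource minimization for fire containment},
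Proc. 21st ACM--SIAM Symposium on Discrete Algorithms (2010), 1334--1349.

\bibitem{CKMW} K. Czudek, A. Kwela, N. Mro\.zek and W. Wo{\l}oszyn, \emph{Ideal-like properties
of generalized microscopic sets}, Acta Math. Hungar. \textbf{150} (2016), 269--285.

\bibitem{EG} P. Erd\H os and J. Gillis, \emph{Note on the transfinite diameter},
J. London Math. Soc. \textbf{12} (1937), 185--192.

\bibitem{Hor} G. Horbaczewska, \emph{General approach to microscopic-type sets},
J. Math. Anal. Appl. \textbf{461} (2018), 51--58.

\bibitem{How} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive
Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70} (1995), 581--604.

\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kw} A. Kwela, \emph{Additivity of the ideal of microscopic sets},
Topology Appl. \textbf{204} (2016), 51--62.

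\bibitem{Ran} T. Ransford, \emph{Potential theory in the complex plane},
Cambridge University Press, 1995.

\bibitem{ZN} O. Zindulka and P. Nowakowski,
\emph{Dominated sets, microscopic sets and Hausdorff measures}, arXiv:2603.20050.

\bibitem{ZNV} O. Zindulka, P. Nowakowski and C. Villanueva-Segovia,
\emph{More on dominated and microscopic sets}, arXiv:2609.39942.
\end{thebibliography}
\end{document}
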